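\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cF{{\mathcal F}}
\def\Ent{\operatorname{Ent}}
\def\Cov{\operatorname{Cov}}
\def\Var{\operatorname{Var}}
\def\eps{\varepsilon}

\begin{document}

\title{Counting matchings in arbitrary graphs:\\ the optimal correction to the Bethe bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lelarge proved that the Bethe entropy gives a lower bound on the weighted number of matchings of each size in a bipartite graph. We extend this bound to all graphs. On each edge lying on an odd cycle, the term $(1-x_e)\ln(1-x_e)$ of the Bethe entropy is multiplied by
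\[
c=\frac{\ln 3}{\ln(9/4)}=1.3547\ldots,
\]
and no smaller constant works. For perfect matchings on $2n$ vertices, this lowers the coefficient $2(1-1/n)$ in a recent entropy inequality of OpenAI to $c(1-1/n)$, which is optimal for every $n$. The proof combines a maximum principle with a decomposition along tight odd sets, and reduces the problem to graphs on three and five vertices.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite multigraph without loops, with a weight $\theta_e>0$ on each edge. Write $w_k(G)$ for the sum of $\prod_{e\in M}\theta_e$ over all matchings $M$ with $k$ edges, $\nu=\nu(G)$ for the largest size of a matching, and $P_G(z)=\sum_k w_k(G)z^k$. If $G$ is bipartite, $w_k(G)$ is a sum of subpermanents. In general it is a sum of subhafnians.

The matching polytope $M(G)\subset\RR^E$ is the convex hull of the incidence vectors of matchings, and $M_k(G)$ is its slice $\sum_e x_e=k$. For $x\in M(G)$ and $v\in V$ we put $x_v=1-\sum_{e\ni v}x_e$. With $\eta(t)=-t\ln t$ and $\beta(t)=\eta(1-t)$, let
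\[
F_G(x)=\sum_{e\in E}\eta(x_e)+\sum_{v\in V}\eta(x_v),\qquad
B_G(x)=\sum_{e\in E}\beta(x_e).
\]
The Bethe entropy is $S^B_G=F_G-B_G$. Finally, let $b_{n,k}(p)=\binom nk p^k(1-p)^{n-k}$. The following theorem contains the bounds of Schrijver \cite{sch}, Gurvits \cite{gur} and Csikv\'ari \cite{csi}.

\begin{theorem}[Lelarge \cite{lel}]\label{th:lel}
If $G$ is bipartite, $k\le\nu$ and $x\in M_k(G)$, then
\[
w_k(G)\ \ge\ b_{\nu,k}(k/\nu)\exp\Big(S^B_G(x)+\sum_e x_e\ln\theta_e\Big).
\]
\end{theorem}

Lelarge also proves the corresponding bound on $P_G(z)$, and shows that lifts of $G$ attain it asymptotically. Both bounds fail without bipartiteness. A triangle has three matchings of size one, whereas $x=(\frac13,\frac13,\frac13)$ would give at least four.

A substitute for general graphs was found only recently, in the case of perfect matchings. Let $H_G(x)$ be the largest entropy of a random matching that contains each edge $e$ with probability $x_e$. The next result settled a conjecture of Anari, Oveis Gharan and Vinzant \cite{aov}.

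\begin{theorem}[OpenAI \cite{oai}]\label{th:oai}
If $G$ has $2n\ge 2$ vertices and $x\in M_n(G)$, then
\[
H_G(x)\ \ge\ F_G(x)-2\Big(1-\frac1n\Big)B_G(x).
\]
\end{theorem}

It is shown in \cite{oai} that the coefficient of $B_G$ cannot be replaced by $1$, and its best value is left undetermined. We determine it here. Our main result, Theorem \ref{th:count}, removes the bipartite hypothesis from Theorem \ref{th:lel} at the optimal price, for all weights and all sizes of matchings. For bipartite graphs it reduces to Theorem \ref{th:lel}. Theorem \ref{th:perfect} is the sharp form of Theorem \ref{th:oai}.

Section \ref{sec:results} contains the statements. Section \ref{sec:ideas} explains the method and its origins, and records what remains open. The proofs are in Section \ref{sec:proofs}.

\section{Main results}\label{sec:results}

Throughout the paper,
\[
c=\frac{\ln3}{\ln(9/4)},\qquad 1.3547<c<1.3548 .
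\]
Let $E^o(G)$ be the set of edges of $G$ that lie on an odd cycle. We define the corrected Bethe entropy by
\begin{equation}\label{eq:def}
S^*_G(x)=S^B_G(x)+(c-1)\sum_{e\in E^o(G)}(1-x_e)\ln(1-x_e).
\end{equation}
Thus $S^*_G\ge F_G-cB_G$ for every graph, and $S^*_G=S^B_G$ for bipartite graphs.

\subsection{Lower bounds for matchings of a given size}

\begin{theorem}\label{th:count}
For every finite loopless multigraph $G$ with positive edge weights and every $z>0$,
\begin{equation}\label{eq:P}
\ln P_G(z)\ \ge\ \max_{x\in M(G)}\Big\{S^*_G(x)+\sum_e x_e\ln(z\theta_e)\Big\}.
\end{equation}
For every $1\le k\le\nu$,
\begin{equation}\label{eq:wk}
w_k(G)\ \ge\ b_{\nu,k}(k/\nu)\,\exp\Big(\max_{x\in M_k(G)}\Big\{S^*_G(x)+\sum_e x_e\ln\theta_e\Big\}\Big).
\end{equation}
Both inequalities become false, even with unit weights, if $c$ is replaced in \eqref{eq:def} by any smaller number.
\end{theorem}

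As an example, call $G$ a \emph{$d$-graph} if it is $d$-regular and at least $d$ edges leave every set of vertices of odd size. If such a graph has $2n$ vertices, the constant vector $1/d$ belongs to $M_n(G)$ by Edmonds' theorem \cite{edm}. Taking unit weights and $x_e=p/d$ with $p=k/n$, we find at least
\[
b_{n,k}(p)\exp\Big(n\Big[p\ln\frac dp+c\,(d-p)\ln\Big(1-\frac pd\Big)-2(1-p)\ln(1-p)\Big]\Big)
\]
matchings of size $k$. With $1$ in place of $c$, this is the bound by which Csikv\'ari \cite{csi} proved the Lower Matching Conjecture for bipartite graphs.

\subsection{Lower bounds for the entropy}

Theorem \ref{th:count} is a consequence of a pointwise inequality.

\begin{theorem}\label{th:ent}
For every finite loopless multigraph $G$ and every $x\in M(G)$, we have $H_G(x)\ge S^*_G(x)$.
\end{theorem}

For perfect matchings we obtain the exact coefficient for each number of vertices.

\begin{theorem}\label{th:perfect}
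If $G$ has $2n\ge2$ vertices and $x\in M_n(G)$, then
\begin{equation}\label{eq:perfect}
H_G(x)\ \ge\ F_G(x)-c\Big(1-\frac1n\Big)B_G(x).
\end{equation}
For every $n\ge2$, equality holds for a simple cubic graph and $x\equiv\frac13$.
\end{theorem}

The entropy of a random perfect matching is at most the logarithm of the number of perfect matchings. So $x\equiv1/d$ gives the following analogue of Schrijver's bound.

\begin{corollary}\label{cor}
For $d\ge2$, a $d$-graph on $2n$ vertices has at least
\[
d\,\Big(d\,(1-1/d)^{c(d-1)}\Big)^{n-1}\ \ge\ d\,(d/3.88)^{n-1}
\]
perfect matchings.
\end{corollary}

For $d=4,5,6$, the base on the left exceeds $1.24$, $1.49$ and $1.74$ respectively. The base given by Theorem \ref{th:oai} is below $1$ in these three cases, and is asymptotic to $d/e^2\approx d/7.39$ for large $d$.

One might expect the correction in \eqref{eq:def} to become negligible for graphs that are nearly bipartite. This is not the case.

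\begin{proposition}\label{prop:girth}
For all $c'<c$ and all $g$, there are a simple graph $G$ and a point $x\in M(G)$ with $H_G(x)<F_G(x)-c'B_G(x)$, such that $G$ has no odd cycle shorter than $g$ and becomes bipartite when one edge is deleted.
\end{proposition}

\section{Main ideas of the proof and related work}\label{sec:ideas}

\subsection{The method}

The proofs in \cite{csi,lel} compare a bipartite graph with its $2$-lifts. That comparison is false in the presence of odd cycles. We start instead from the maximum principle of \cite{oai}. One considers a point where the desired inequality fails by the largest amount, writes the second-order condition on the face containing this point, and takes its trace against the covariance matrix of the maximum-entropy law. This bounds the dimension of the face from above. The coefficient $2$ in Theorem \ref{th:oai} comes from counting the independent tight odd cuts, of which there can be linearly many.

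We add two ingredients. First, we remove the tight odd sets rather than count them. Gluing matchings across a tight set is classical, and is used in \cite{oai} to bound dimensions. Once unmatched vertices are allowed, contracting a tight set partitions the edges, so $B_G$ is additive, while $F_G-H_G$ turns out to be subadditive. In a smallest counterexample, therefore, only $V$ itself can be a tight blossom. The trace inequality then says that $|V|=2s+1$ with $(c-1)s\le1$. Since $c>4/3$, only three or five vertices are possible.

Second, we treat five vertices, where the full trace is too weak. If no edge has large probability, we take the trace only over the directions that fix the law of the unmatched vertex. If some edge has large probability, we use the first-order condition.

The passage from \eqref{eq:P} to \eqref{eq:wk} is that of Csikv\'ari and Lelarge. The equality cases in Theorem \ref{th:perfect} are obtained from $K_4$ by expanding vertices into triangles. Such graphs are used in \cite{oai} to rule out the coefficient $1$.

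\subsection{Related work and an open question}

For permanents, Anari and Rezaei \cite{ar} found the worst-case error of the Bethe approximation, and Dong and Jain \cite{dj} found its dependence on the girth. Anari \cite{ana} strengthened the lower bound by pairing rows. These results concern bipartite graphs. The minimum of $P_G(z)$ over regular graphs that need not be bipartite is studied in \cite{bc}. Exponential lower bounds on the number of perfect matchings of $d$-graphs go back to \cite{ekkkn}; see \cite{oai} for later work.

Our constant is optimal in Theorems \ref{th:count}, \ref{th:ent} and \ref{th:perfect}, but we do not claim that Corollary \ref{cor} is optimal. For $d=3$ it gives only three perfect matchings. The equality cases of \eqref{eq:perfect} also suggest the inequality $F_G(x)-H_G(x)\le(n-1)\ln3$ on $M_n(G)$, which would replace $3.88$ by $3$. We have not been able to prove or disprove it.

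\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

We write $E[S]$ for the set of edges with both ends in $S$, and $x(E')=\sum_{e\in E'}x_e$. A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. A \emph{blossom} is a set $S\subseteq V$ such that $|S|\ge3$ and $G[S]$ is factor-critical. We use the following form of Edmonds' theorem \cite{edm,pe}: for a simple graph, $M(G)$ is defined by the inequalities
\begin{equation}\label{eq:edmonds}
x_e\ge0,\qquad x_v\ge0,\qquad x(E[S])\le\frac{|S|-1}2\quad\text{for all blossoms }S.
\end{equation}
A blossom is \emph{tight} at $x$ if its inequality is an equality.

In a factor-critical graph, any two distinct vertices $u,v$ are joined by a path of even length. Such a path is found in the symmetric difference of a perfect matching of $G-u$ and a perfect matching of $G-v$. In particular, every edge of a factor-critical graph lies on an odd cycle.

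We also use a standard fact on exponential families, see \cite[Chapter 3]{wj}. Let $\cF$ be a face of $M(G)$. Consider the laws whose support is the set of all matchings in $\cF$ and for which $\ln\mu(M)$ is an affine function of the incidence vector of $M$. Every point in the relative interior of $\cF$ is the mean of such a law, and each such law has maximum entropy among all laws with its mean.

Finally, $H_G$ is concave and nonnegative. If $x^i\to x$ in the polytope $M(G)$, we can write $x^i=(1-t_i)x+t_iy^i$ with $y^i\in M(G)$ and $t_i\to0$. Hence $H_G$ is lower semicontinuous.

\subsection{A smallest counterexample}

Fix $c_0\in(1,c)$. Put $c_e=c$ for $e\in E^o(G)$ and $c_e=c_0$ for the other edges, and define
\[
D_G=F_G-H_G,\qquad \Phi_G(x)=D_G(x)-\sum_{e\in E}c_e\beta(x_e).
\]
We prove that $\Phi_G\le0$ for all $G$. Theorem \ref{th:ent} then follows by letting $c_0\to1$.

Suppose not, and take a counterexample $G$ with $|V|+|E|$ as small as possible. Clearly $E\ne\emptyset$. Since $\Phi_G$ is upper semicontinuous, it attains its maximum at some $x\in M(G)$, and $\Phi_G(x)>0$. We keep this $G$ and $x$ until the end of Section \ref{sec:five}.

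\begin{lemma}\label{lem:reduce}
We have $0<x_e<1$ for all edges, $G$ is simple, and no blossom $S\neq V$ is tight at $x$.
\end{lemma}

\begin{proof}
Deleting an edge with $x_e=0$ leaves $D_G(x)$ unchanged and does not increase any coefficient $c_f$. It would therefore give a smaller counterexample. Hence an edge with $x_e=1$ is a connected component, and deleting this component would also give a smaller counterexample.

Suppose that $e$ and $f$ are parallel, so that $c_e=c_f$. Merge them into one edge with value $x_e+x_f$, and call the result $(G',x')$. Given a random matching of $G'$ with mean $x'$, replace the merged edge by $e$ or $f$ with probabilities proportional to $x_e$ and $x_f$. This produces a matching with mean $x$ and adds
\[
\eta(x_e)+\eta(x_f)-\eta(x_e+x_f)=F_G(x)-F_{G'}(x')
\]
to the entropy. Thus $D_G(x)\le D_{G'}(x')$. As $\beta$ is concave and $\beta(0)=0$, we have $\beta(x_e+x_f)\le\beta(x_e)+\beta(x_f)$. So $G'$ is a smaller counterexample.

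Now suppose that a blossom $S\ne V$ is tight. Let $G_1=G[S]$, and let $G_2$ be obtained from $G$ by deleting $E[S]$ and identifying $S$ to a single vertex $o$. Their edge sets partition $E$. Let $x^1$ and $x^2$ be the restrictions of $x$. In a random matching with mean $x$, exactly one vertex of $S$ is left uncovered by the edges in $E[S]$. It follows that $x^i\in M(G_i)$. Let $\mu_i$ be a law with mean $x^i$ and entropy $H_{G_i}(x^i)$. A matching drawn from $\mu_1$ misses exactly one vertex, which is $v$ with probability $x^1_v$.

Let $C$ consist of the vertices of $S$ and the edges with exactly one end in $S$. For $a\in C$, let $v(a)$ be the vertex $a$ itself, or the end of the edge $a$ in $S$. Then
\[
\sum_{a\in C}x_a=1,\qquad \sum_{a:\,v(a)=v}x_a=x^1_v,\qquad \sum_{v\in S}x_v=x^2_o .
\]
Choose $a\in C$ with probability $x_a$. Given $a$, draw two independent matchings. The matching $M_1$ has law $\mu_1$ conditioned to miss $v(a)$. The matching $M_2$ has law $\mu_2$ conditioned to contain $a$ if $a$ is an edge, and to miss $o$ if $a$ is a vertex. Then $M_i$ has law $\mu_i$, and $M_1\cup M_2$ is a matching of $G$ with mean $x$ which determines $a$. By the chain rule, its entropy is $H_{G_1}(x^1)+H_{G_2}(x^2)+\Delta$, where
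\[
\Delta=\sum_{v\in S}\eta(x_v)-\sum_{v\in S}\eta(x^1_v)-\eta(x^2_o).
\]
Also $F_G(x)=F_{G_1}(x^1)+F_{G_2}(x^2)+\Delta$. Therefore
\[
D_G(x)\le D_{G_1}(x^1)+D_{G_2}(x^2).
\]

An odd cycle of $G_2$ is either an odd cycle of $G$ or can be completed to one by an even path in $G[S]$. Hence $E^o(G_i)\subseteq E^o(G)$ for $i=1,2$. We conclude that $\Phi_G(x)\le\Phi_{G_1}(x^1)+\Phi_{G_2}(x^2)$, and the right side is nonpositive by minimality.
\end{proof}

\subsection{Optimality conditions}

Let $U=\{v:x_v>0\}$ and $A=E\cup U$. Put $\delta=1$ if $V$ is a tight blossom and $\delta=0$ otherwise. By \eqref{eq:edmonds} and Lemma \ref{lem:reduce}, the smallest face $\cF$ containing $x$ satisfies
\begin{equation}\label{eq:dim}
\dim\cF\ \ge\ |E|-|V\setminus U|-\delta\ =\ |A|-|V|-\delta .
\end{equation}
We regard points of $\cF$ as vectors indexed by $A$. Let $\mu$ be the maximum-entropy law with mean $x$. Let $X_e$ be the indicator that $e$ is in the matching, and $X_v$ the indicator that $v$ is unmatched. The span $\cH\subset L^2(\mu)$ of the variables $X_a-x_a$, $a\in A$, has dimension $\dim\cF$. Set $c_v=0$ for $v\in U$, and
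\[
\Psi(y)=\sum_{a\in A}\big(\eta(y_a)-c_a\beta(y_a)\big),\qquad d_a=\frac1{x_a}-\frac{c_a}{1-x_a},
\]
where terms with $c_a=0$ are omitted. On $\cF$ we have $\Phi_G=\Psi-H_G$. The function $\Psi$ is smooth near $x$, and its Hessian at $x$ is diagonal with entries $-d_a$.

The next lemma is the variational argument of \cite{oai}, stated for an arbitrary subspace.

\begin{lemma}\label{lem:opt}
For every matching $M$ with $\mu(M)>0$,
\begin{equation}\label{eq:first}
\Phi_G(x)=\ln\mu(M)+\Psi(x)+\nabla\Psi(x)\cdot(X(M)-x).
\end{equation}
If $\Pi$ is the orthogonal projection onto a subspace $\cK\subseteq\cH$, then
\begin{equation}\label{eq:second}
\dim\cK\ \le\ \sum_{a\in A}d_a\,\|\Pi X_a\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\ln\mu(M)=L(X(M))$ with $L$ affine, so that $L(x)=-H_G(x)$. For $f\in\cH$, let $\mu_t$ be the law proportional to $e^{tf}\mu$, and let $x(t)\in\cF$ be its mean. Then $\mu_t$ has maximum entropy for its mean, so
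\[
\Phi_G(x(t))=(\Psi+L)(x(t))+\EE_{\mu_t}\ln\frac{\mu_t}{\mu}.
\]
The last term is $\frac12t^2\Var(f)+O(t^3)$, and the left side is maximal at $t=0$.

The velocities $x'(0)=\Cov(f,X)$ fill the direction space of $\cF$. Hence the derivative of $\Psi+L$ at $x$ vanishes on this space. Applying this to the direction $X(M)-x$ gives \eqref{eq:first}. It also applies to $x''(0)$, so the second derivative at $t=0$ gives
\[
\Var(f)\le\sum_{a\in A}d_a\Cov(f,X_a)^2 .
\]
Summing over an orthonormal basis of $\cK$ proves \eqref{eq:second}.
\end{proof}

Take $\cK=\cH$. Then $\|\Pi X_a\|^2=x_a(1-x_a)$, and $\sum_{a\in A}x_a=|V|-x(E)$. So \eqref{eq:dim} and \eqref{eq:second} give
\[
|A|-|V|-\delta\ \le\ \sum_{a\in A}(1-x_a-c_ax_a)=|A|-|V|-\sum_{e\in E}(c_e-1)x_e .
\]
The last sum is positive, so $\delta=1$. Thus $G$ is factor-critical, every $c_e$ equals $c$, and $|V|=2s+1$ with $x(E)=s$. The inequality now reads $(c-1)s\le1$. As $c>4/3$, we have
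\[
|V|=3\quad\text{or}\quad|V|=5 .
\]

Every matching $M$ in the support of $\mu$ has $s$ edges and misses exactly one vertex $R=R(M)$. We can now simplify \eqref{eq:first}. For $\xi\in\{0,1\}$,
\begin{align*}
\eta(t)+\eta'(t)(\xi-t)&=-\xi\ln t-(\xi-t),\\
\beta(t)+\beta'(t)(\xi-t)&=-(1-\xi)\ln(1-t)+(\xi-t).
\end{align*}
The differences $X_a-x_a$ sum to zero over $E$ and also over $U$. Therefore
\begin{equation}\label{eq:id}
\Phi_G(x)=\ln\frac{\mu(M)}{x_{R(M)}\prod_{e\in M}x_e}+c\sum_{e\in E\setminus M}\ln(1-x_e)
\qquad\text{whenever }\mu(M)>0 .
\end{equation}

\subsection{Graphs on three and five vertices}\label{sec:five}

Suppose that $|V|=3$, so $G$ is a triangle. Let $e$ be an edge with the largest value $t=x_e\ge\frac13$. For $M=\{e\}$ we have $\mu(M)=x_{R(M)}=t$. By \eqref{eq:id} and the inequality of arithmetic and geometric means,
\[
\Phi_G(x)\le-\ln t+2c\ln\frac{1+t}2 .
\]
The right side is a convex function of $\ln t$. It vanishes at $t=1$, and at $t=\frac13$ by the definition of $c$. Hence $\Phi_G(x)\le0$, a contradiction.

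So $|V|=5$. Put $\phi(t)=\eta(t)-c\beta(t)$. By minimality the triangle is not a counterexample, which means that
\begin{equation}\label{eq:tri}
\phi(\pi_1)+\phi(\pi_2)+\phi(\pi_3)\le0\qquad\text{for every probability vector }\pi .
\end{equation}
We need one further elementary inequality. Let $\rho(t)=1-ct/(1-t)$.

\begin{lemma}\label{lem:calc}
For $0<t\le\frac57$ and $0<q\le1$,
\begin{equation}\label{eq:calc}
\phi(t)+\frac t2\ln q+\frac15(1-q)\rho(t)\ \le\ \frac7{30}-\frac23t .
\end{equation}
\end{lemma}

\begin{proof}
First let $t\ge\frac14$. The derivative of the left side in $q$ is at least $\frac18-\frac15(1-\frac c3)>0$, so we may take $q=1$. The function $\phi$ is concave up to $t_0=1/(1+c)>\frac13$ and convex afterwards. We have $\phi(\frac13)=0$ and $\phi'(\frac13)=\frac32\ln3-1-c\in(-0.71,-0.70)$. On $[\frac14,t_0]$, the tangent at $\frac13$ therefore lies below the right side of \eqref{eq:calc}, which equals $\frac1{90}-\frac23(t-\frac13)$. By convexity, it only remains to check $t=\frac57$. There $\phi(\frac57)<-0.244$, while the right side is $-\frac{17}{70}>-0.243$.

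Now let $t\le\frac14$. Use $\rho(t)\le1-ct$, and then maximize over all $q>0$. The maximum is at $q=5t/(2(1-ct))$, so the left side of \eqref{eq:calc} is at most
\[
\frac15+\frac{\eta(t)}2+\Big(\frac12\ln\frac52-\frac12-\frac{6c}5\Big)t
+\Big[c\,(t-\beta(t))-\frac t2\ln(1-ct)\Big].
\]
The coefficient in parentheses is less than $-1.667<-\frac53$. The expression in square brackets is a power series with nonnegative coefficients that starts at $t^2$. Its value at $\frac14$ is less than $0.099$, so it is at most $\frac85t^2$. It now suffices to show that
\[
h(t):=\frac{\eta(t)}2-t+\frac85t^2\le\frac1{30}\qquad\text{on }(0,\tfrac14].
\]
The function $h$ is concave on $(0,\frac5{32}]$ and convex afterwards. Since $h(\frac1{12})<0.0314$ and $0<h'(\frac1{12})<0.01$, the tangent at $\frac1{12}$ gives $h<0.0322$ on $(0,\frac5{32}]$. Finally, $h(\frac14)<0.024$.
\end{proof}

\paragraph{Case 1: $x_e\le\frac57$ for every edge.}
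Put
\[
Y_e=\EE[X_e\mid R],\qquad q_e=\frac{\EE[Y_e^2]}{x_e}=\EE[Y_e\mid X_e=1]\in(0,1].
\]
The centered functions of $R$ form a subspace of $\cH$ of dimension $|U|-1$. Let $\cK$ be its orthogonal complement in $\cH$. By \eqref{eq:dim}, $\dim\cK\ge|E|-5$. We have $\Pi X_v=0$ and $\Pi X_e=X_e-Y_e$, so that $\|\Pi X_e\|^2=x_e(1-q_e)$. Thus \eqref{eq:second} becomes
\begin{equation}\label{eq:constraint}
\sum_{e\in E}(1-q_e)\rho(x_e)\ \ge\ |E|-5 .
\end{equation}

Given $R$, the matching $M$ is determined by either of its two edges. Hence $\mu(M\mid R)=Y_e$ for both $e\in M$. By the chain rule and Jensen's inequality,
\[
H_G(x)=\sum_v\eta(x_v)-\frac12\sum_e x_e\,\EE[\ln Y_e\mid X_e=1]
\ \ge\ \sum_v\eta(x_v)-\frac12\sum_e x_e\ln q_e .
\]
So $\Phi_G(x)\le\sum_e\big(\phi(x_e)+\frac12x_e\ln q_e\big)$. Apply Lemma \ref{lem:calc} to every edge, and use \eqref{eq:constraint} and $x(E)=2$. We obtain
\[
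\Phi_G(x)\ \le\ \frac7{30}|E|-\frac43-\frac{|E|-5}5\ =\ \frac{|E|-10}{30}\ \le\ 0,
\]
because $G$ is simple. This is a contradiction.

\paragraph{Case 2: some edge $e$ has $x_e=1-\eps$ with $0<\eps<\frac27$.}
Since $\ln\frac75<\frac27c$, convexity gives
\begin{equation}\label{eq:eps}
-\ln(1-\eps)\le c\eps .
\end{equation}
Call the three vertices outside $e$ by the names $1,2,3$. Let $f_j$ be the pair $\{1,2,3\}\setminus\{j\}$, and let $y_j=x_{f_j}$, with $y_j=0$ if $f_j$ is not an edge. Define
\[
\alpha_j=\PP(M=\{e,f_j\}),\quad
\sigma_j=\PP(e\notin M,\ f_j\in M),\quad
\tau_j=\PP(e\notin M,\ R=j).
\]
These nine events partition the sample space. Put $\pi_j=\alpha_j+\sigma_j+\tau_j$ and $\tau=\sum_j\tau_j$. Then $\pi$ is a probability vector, and
\[
y_j=\alpha_j+\sigma_j,\qquad x_j=\alpha_j+\tau_j,\qquad \sum_j\sigma_j+\tau=\eps .
\]
The edges between $e$ and $\{1,2,3\}$ have total value $\sum_j\sigma_j+2\tau=\eps+\tau$. Apply \eqref{eq:id} to $M=\{e,f_j\}$, using $\ln(1-t)\le-t$ for these edges, and $x_jy_j\ge\alpha_j\pi_j$. Whenever $\alpha_j>0$, this gives
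\begin{equation}\label{eq:j}
\Phi_G(x)\ \le\ -\ln(1-\eps)-c(\eps+\tau)-\ln\pi_j+c\sum_{i\ne j}\ln(1-y_i).
\end{equation}

Suppose first that all three $\alpha_j$ are positive. We have
\[
(1-\pi_i)\ln(1-y_i)=(1-\pi_i)\ln(1-\pi_i+\tau_i)\le-\beta(\pi_i)+\tau_i .
\]
Averaging \eqref{eq:j} with the weights $\pi_j$ therefore gives
\[
\Phi_G(x)\le-\ln(1-\eps)-c\eps+\sum_j\phi(\pi_j),
\]
which is nonpositive by \eqref{eq:tri} and \eqref{eq:eps}.

Otherwise we may assume that $\alpha_1\ge\alpha_2$ and $\alpha_3=0$. Then $\frac{1-\eps}2\le\alpha_1\le1-\eps$ and $1-\alpha_2=\alpha_1+\eps$. Use \eqref{eq:j} with $j=1$, together with
\[
\pi_1\ge\alpha_1+\sigma_1,\qquad \ln(1-y_2)\le\ln(1-\alpha_2)-\sigma_2,\qquad \ln(1-y_3)\le-\sigma_3 .
\]
Since $\tau+\sigma_2+\sigma_3=\eps-\sigma_1$, we get
\[
\Phi_G(x)\le-\ln(1-\eps)-2c\eps+c\sigma_1-\ln(\alpha_1+\sigma_1)+c\ln(\alpha_1+\eps).
\]
The right side is convex in $\sigma_1\in[0,\eps]$. At $\sigma_1=\eps$ it is nonpositive, by \eqref{eq:eps} and $\alpha_1+\eps\le1$. At $\sigma_1=0$ it is convex in $\ln\alpha_1$, so we check the two extreme values of $\alpha_1$. For $\alpha_1=1-\eps$ it is again nonpositive by \eqref{eq:eps}. For $\alpha_1=\frac{1-\eps}2$ it equals
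\[
-2\ln(1-\eps)-2c\eps+\ln2+c\ln\frac{1+\eps}2 .
\]
This function of $\eps$ is convex, because $c<2$. Its value at $0$ is $(1-c)\ln2<0$, and its value at $\frac27$ is
\[
2\ln\frac75+\ln2-c\Big(\frac47+\ln\frac{14}9\Big)<1.3661-1.3547\times1.0132<0 .
\]
Hence $\Phi_G(x)\le0$ in this case too. No counterexample exists, and Theorem \ref{th:ent} is proved. \qed

\subsection{Proof of Theorem \ref{th:count}}

For a random matching with mean $x$ and law $\mu$, Jensen's inequality gives $\ln P_G(z)\ge\Ent(\mu)+\sum_ex_e\ln(z\theta_e)$, where $\Ent$ denotes entropy. So \eqref{eq:P} follows from Theorem \ref{th:ent}. In particular, for $x\in M_k(G)$ and all $z>0$,
\begin{equation}\label{eq:zk}
z^{-k}P_G(z)\ \ge\ \exp\Big(S^*_G(x)+\sum_ex_e\ln\theta_e\Big).
\end{equation}
If $k=\nu$, we obtain \eqref{eq:wk} by letting $z\to\infty$.

If $1\le k<\nu$, choose $z$ so that the random variable $N$ with $\PP(N=i)=w_i(G)z^i/P_G(z)$ has mean $k$. By the Heilmann--Lieb theorem \cite{hl}, the polynomial $P_G$ has only real, negative zeros for every graph with positive weights. Hence $N$ is distributed as a sum of $\nu$ independent Bernoulli variables. Hoeffding \cite[Theorem 5]{hoe} proved that if such a sum has integer mean $k$, then $\PP(N=k)\ge b_{\nu,k}(k/\nu)$. Together with \eqref{eq:zk}, this proves \eqref{eq:wk}.

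For optimality, take the triangle with unit weights and $x\equiv\frac13$. If $c$ is replaced by $c'<c$, then $S^*_G(x)$ becomes $2\ln3-c'\ln\frac94>\ln3$. This contradicts \eqref{eq:wk} for $k=1$, and it contradicts \eqref{eq:P} for large $z$. \qed

\subsection{Proofs of Proposition \ref{prop:girth} and Theorem \ref{th:perfect}}

For $s,\ell\ge1$, start from the ladder with rungs $u_iv_i$ for $1\le i\le s$, and rails $u_1\cdots u_s$ and $v_1\cdots v_s$. Add a path $u_1=w_0,w_1,\dots,w_{2\ell}=v_1$ with new inner vertices, and call the resulting graph $G_{s,\ell}$. Every odd cycle contains the whole path. So it has length at least $2\ell+1$, and deleting one edge of the path makes the graph bipartite.

Let $S_i$ consist of the vertices of the path and of the first $i$ rungs. Consider the matchings whose edges in $E[S_i]$ cover all of $S_i$ except one of $w_1,u_i,v_i$, for every $i$. There are exactly three of them. Indeed, the uncovered vertex of the odd cycle $S_1$ determines the matching on that cycle. If the uncovered vertex of $S_i$ is $w_1$, $u_i$ or $v_i$, the next edge must be $u_{i+1}v_{i+1}$, $u_iu_{i+1}$ or $v_iv_{i+1}$ respectively.

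Let $x$ be the average of these three matchings. It equals $\frac23$ on $\ell-1$ edges of the path and $\frac13$ on the other $3s+\ell-1$ edges. Moreover $x_v=\frac13$ for $v\in\{w_1,u_s,v_s\}$, and $x_v=0$ otherwise. The number of edges in $E[S_i]$ is maximal in all three matchings, and each vertex of $S_i\setminus\{w_1,u_i,v_i\}$ is covered by these edges in all three. Any law with mean $x$ must have the same properties, so it is supported on the three matchings. Therefore $H_G(x)=\ln3$ for $G=G_{s,\ell}$. With $\kappa=\eta(\frac13)+\eta(\frac23)$, we get
\[
F_G(x)-H_G(x)=s\ln3+(\ell-1)\kappa,\qquad B_G(x)=s\ln\tfrac94+(\ell-1)\kappa .
\]
For fixed $\ell$, the ratio tends to $c$ as $s\to\infty$. This proves Proposition \ref{prop:girth}.

We turn to Theorem \ref{th:perfect}. Let $G$ have $2n$ vertices and let $x\in M_n(G)$. Fix a vertex $r$, and let $x'$ be the restriction of $x$ to $G'=G-r$. A random matching of $G'$ with mean $x'$ misses exactly one vertex $v$. Add to it an edge $e$ joining $r$ to $v$, chosen with probability $x_e/x'_v$. This gives a perfect matching of $G$ with mean $x$, and increases the entropy by
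\[
\sum_{e\ni r}\eta(x_e)-\sum_{v\ne r}\eta(x'_v)=F_G(x)-F_{G'}(x').
\]
By Theorem \ref{th:ent},
\[
D_G(x)\le D_{G'}(x')\le c\sum_{e\not\ni r}\beta(x_e).
\]
Each edge is omitted from the last sum for exactly two of the $2n$ choices of $r$. Averaging over $r$ proves \eqref{eq:perfect}.

For equality, add to $G_{n-1,1}$ a vertex adjacent to $w_1$, $u_{n-1}$ and $v_{n-1}$. The result is a simple cubic graph $G$ on $2n$ vertices. At $x\equiv\frac13$ we have $H_G(x)=\ln3$, $F_G(x)=n\ln3$ and $B_G(x)=n\ln\frac94$, so both sides of \eqref{eq:perfect} equal $\ln3$. \qed

\end{document}
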